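\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Comp}{C_0^\infty}
\newcommand{\DL}{-\Delta_D^\Omega}
\newcommand{\Oint}{\Omega_{\mathrm{int}}}
\newcommand{\Qext}{Q_{\mathrm{ext}}}
\newcommand{\ASpan}{\mbox{$\langle\Sigma0\rangle$}}
\newcommand{\APer}{\mbox{$\langle\Sigma1\rangle$}}
\newcommand{\ALoc}{\mbox{$\langle\Sigma2\rangle$}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\theoremstyle{remark}
\newtheorem{Ex}{EXAMPLE}

\begin{document}
\title{\textbf{Geometric Binding in Quantum Tubes\\
of Arbitrary Width, Dimension and Regularity}}
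\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study a quantum particle confined by hard walls to the
$a$-neighbourhood of a continuous image of an $m$-dimensional manifold
in~$\R^{m+k}$. Under a topological condition, satisfied by every entire
graph, we prove that the bottom of the spectrum never exceeds that of the
flat tube. The numbers $m$, $k$ and~$a$ are arbitrary, no smoothness is
needed, and the tube may overlap itself. The inequality is strict for every
non-planar periodic deformation of a plane, and every non-planar local
deformation of a line or of a two-dimensional plane has a bound state. The
proof combines stable solutions of an Allen--Cahn equation with the index of
a family of Dirac operators.

\medskip\noindent
\textbf{Key-Words:} quantum layers, tubes, Dirichlet Laplacian, bound
states, periodic waveguides, domain walls, index of families, scalar
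curvature
\end{abstract}

\section{Introduction}
Bending a waveguide lowers the energy of the particle inside it. This was
found for strips and tubes in~\cite{ES,GJ}. Duclos, Exner and
Krej\v{c}i\v{r}\'{\i}k \cite{DEK0,DEK} established it for several classes of
layers built over surfaces in~$\R^3$. Their sufficient conditions were
widened in~\cite{CEK,LL1,LR}, and Hua, Lu and Wang~\cite{HLW} have recently
settled the resulting conjecture. They show that the tube about a complete,
non-compact, non-planar oriented $C^2$ surface in~$\R^n$ has spectrum below
the threshold of the flat tube, provided its radius is smaller than the
minimal curvature radius.

These results are proved in normal coordinates, which limits them in three
ways. The reference manifold has to be smooth. The tube has to be so thin
that it contains no focal points. Finally, the energy of the natural trial
function contains integrals of the intrinsic curvature. For surfaces these
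are controlled by the Gauss--Bonnet theorem, but in higher dimensions their
sign has to be assumed~\cite{LL1,LL2}. On the other hand, binding also occurs
in conical and polyhedral layers~\cite{ET,BN}, where it is proved by
arguments adapted to each shape. It is therefore natural to ask whether the
effect depends on the existence of curvature at all.

We show that there is a general principle behind it, and that its hypothesis
is topological. If a set extends to infinity in $m$ directions, in the sense
of a non-vanishing degree, then the spectrum of its $a$-neighbourhood starts
no higher than it does for an $m$-plane. For periodic and for local
deformations we also show that any departure from the plane lowers the
energy.

No trial function is constructed. The ideas come instead from the study of
scalar curvature. Gromov~\cite{Gr3} identified the lowest Dirichlet
eigenvalue of $-4\Delta+\Scal$ with a stabilized scalar curvature. In this
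language our non-strict inequality, for a set which separates its
neighbourhood ($k=1$), is a flat case of the band-width inequality;
see~\cite{Gr1,Gr3,HKKZ}. The main difficulty is the sharp constant in higher
codimension. Our plan is to cut the tube $m$ times, as in the descent of
Schoen and Yau~\cite{SY}, and then to apply a family of Dirac operators. This
plan is taken from Gromov~\cite{Gr2}, who used it in dimensions $n\le8$ to
bound injectivity and focal radii. The use of Dirac operators with potentials
follows~\cite{CZ,WXY}.

The restriction $n\le 8$ is due to singularities of minimal hypersurfaces,
and ways around them have been found recently, see e.g.~\cite{BW,Bi}. Here we
use no hypersurfaces. Each cut is made by a smooth domain wall, for which an
exact operator inequality holds in every dimension.

\section{Survey of the Paper}
Throughout the paper $m,k\ge1$ and $n=m+k$. Let $M$ be a connected oriented
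$m$-dimensional manifold without boundary, and let $f:M\to\R^n$ be a
\emph{continuous} map. For any $a>0$ we put
$$
  \Sigma:=f(M),\qquad \Omega:=\{z\in\R^n:\ \dist(z,\Sigma)<a\}.
$$
For a properly embedded surface satisfying the hypotheses of~\cite{DEK}, this
is the layer considered there. If $\Sigma$ is an $m$-plane, the spectrum of
the Dirichlet Laplacian $\DL$ is $[\kappa^2,\infty)$, where
$$
  \kappa:=j_k/a
$$
and $j_k$ is the first positive zero of the Bessel function $J_{k/2-1}$. In
particular, $j_1=\pi/2$.

The assumptions are formulated in Section~\ref{Sec.Prelim}. Briefly, \ASpan\
says that $\Sigma$ covers~$\R^m$ with non-zero degree, \APer\ that $\Sigma$
is periodic in $m$ directions, and \ALoc\ that it is a local deformation of
an $m$-plane. Each of the last two includes the first.

\begin{thm}\label{Thm.Main}
Assume \ASpan. Then for every $m$, $k$ and $a$,
\begin{equation}\label{Main}
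  \inf\sigma(\DL)\le\kappa^2 .
\end{equation}
If $\Sigma$ is not an $m$-plane, the following hold in addition.
\begin{itemize}
\item[\emph{(a)}] Under \APer, the inequality~\eqref{Main} is strict.
\item[\emph{(b)}] Under \ALoc\ with $m\le2$, the operator $\DL$ has an
isolated eigenvalue of finite multiplicity below
$\inf\sigma_{\mathrm{ess}}(\DL)=\kappa^2$.
\item[\emph{(c)}] Under \ALoc\ with $m\ge3$, there is a function $\psi$ which
obeys the Dirichlet condition, equals the transverse ground state outside a
bounded set, and has negative excess energy
$\int(|\nabla\psi|^2-\kappa^2\psi^2)$. Moreover, a sufficiently large finite
array of copies of the deformation has a bound state.
\end{itemize}
\end{thm}

The domain walls are constructed in Section~\ref{Sec.Walls}. In
Section~\ref{Sec.Threshold} we prove~\eqref{Main}, in a version which applies
to finite pieces of~$\Sigma$ and to all metrics larger than the Euclidean
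one. We also deduce its analogue for harmonic confinement. The freedom to
vary the metric is used in Section~\ref{Sec.Bound} to prove (a)--(c).
Section~\ref{Sec.Counter} shows that \eqref{Main} fails without~\ASpan.

The theorem does not contain that of~\cite{HLW}, where the surface is smooth
and the tube thin but the ends are arbitrary. We do not know whether, for
$m=2$, the inequality~\eqref{Main} is strict for every non-planar~$\Sigma$
satisfying~\ASpan.

\section{Preliminaries}\label{Sec.Prelim}
We write $z=(x,y)\in\R^m\times\R^k$ and denote the Euclidean metric by~$e$.
The positive normalized Dirichlet ground state of the ball $\{|y|<a\}$ is
denoted by~$\chi$; its eigenvalue is~$\kappa^2$. Note that $\Omega$ is open
and connected.

\subsection{The Reference Set}
The basic assumption is
\begin{center}
\framebox{\parbox{0.9\textwidth}{\ASpan\quad There is a smooth map
$t:\Omega\to\R^m$ with bounded differential such that $t\circ f$ is proper
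and has non-zero degree.}}
\end{center}
The two special situations are
\begin{center}
\framebox{\parbox{0.9\textwidth}{\APer\quad \ASpan\ holds with $t(x,y)=x$,
the function $|y|$ is bounded on~$\Sigma$, and $\Sigma$ is invariant under a
lattice $\Gamma\subset\R^m\times\{0\}$ of rank~$m$.}}

\smallskip
\framebox{\parbox{0.9\textwidth}{\ALoc\quad $f$ is proper, and it maps the
complement of a compact subset of~$M$ diffeomorphically onto
$\{(x,0):|x|>R_0\}$ for some $R_0$.}}
\end{center}
Under \ALoc\ the map $t(x,y)=x$ satisfies~\ASpan\ with degree~$\pm1$.

\begin{Ex}[Graphs]
The graph of any continuous map $\R^m\to\R^k$ satisfies~\ASpan. This includes
cones, paraboloids and nowhere differentiable graphs. A periodic map
gives~\APer, and a compactly supported one gives~\ALoc.
\end{Ex}

\begin{Ex}[Knots and Handles]
Assumption \ALoc\ puts no restriction on the compact part. It may be knotted
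or self-intersecting, carry handles much smaller than~$a$, or fill an open
set.
\end{Ex}

\subsection{The Hamiltonian}
The operator $\DL$ is associated with the Dirichlet integral
on~$W_0^{1,2}(\Omega)$. For a smooth Riemannian metric $g$ on an open set
$X\subset\R^n$ we put
$$
  H_g:=-\Delta_g+\tfrac14\Scal_g ,
$$
and let $\lambda(X,g)$ be the infimum of its Rayleigh quotient
over~$\Comp(X)$. Thus $\lambda(\Omega,e)=\inf\sigma(\DL)$. Operator
inequalities ``on~$X$'' are meant in the form sense on~$\Comp(X)$. For smooth
functions $v>0$ and $U$, and for real $\psi\in\Comp(X)$, one has
\begin{equation}\label{GST}
  \big(v\psi,(H_g+U)v\psi\big)_g
  =\int\Big(|\nabla\psi|_g^2\,v^2+\psi^2\,v\,(H_g+U)v\Big)\,d\mathrm{vol}_g .
\end{equation}
In particular, the existence of a positive solution of $H_gv=Ev$ implies
$\lambda(X,g)\ge E$.

\subsection{The Index of a Family}\label{Sec.Index}
We use two classical facts. Let $P$ be a compact oriented topological
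$m$-manifold with boundary.

\smallskip\noindent
(I) A norm-continuous family of Fredholm operators between two Hilbert
spaces, parametrized by~$P$ and invertible over~$\partial P$, has an index in
the group $K(P,\partial P)$. The index is additive under direct sums and
invariant under homotopies of such families. It vanishes if all the operators
are invertible~\cite[Appendix]{At}.

\smallskip\noindent
(II) Let $m$ be even, and let $\gamma_1,\dots,\gamma_m$ be anticommuting
Hermitian involutions acting irreducibly on the graded space
$S_0=S_0^+\oplus S_0^-$. Then $\xi\mapsto(\gamma\cdot\xi:S_0^+\to S_0^-)$
represents the Bott generator on~$\R^m$~\cite{ABS}. Hence, if
$\theta:P\to\R^m$ is continuous and does not vanish on~$\partial P$, the
Chern character of the index of $\gamma\cdot\theta$ takes the value
$\pm\deg\theta$ on the fundamental class.

\section{Domain Walls}\label{Sec.Walls}
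The next lemma replaces a slowly varying function~$t$ by an arbitrarily steep
wall~$\Phi$. The energy cost does not depend on the steepness~$K$. Gradients
and norms in this section refer to~$g$.

\begin{lemma}\label{Lem.Wall}
Let $X\subset\R^n$ be open, let $U,t\in C^\infty(X)$ with $|\nabla t|\le1$,
and suppose that $H_g+U\ge0$ on~$X$. Let $Y\Subset X$ be open and let
$\ell,\delta,K>0$. Then there are $\Phi,b\in C^\infty(Y)$ such that
\begin{gather}
  b\ge\max\{|\nabla\Phi|,K/2\},\qquad
  \pm\Phi>0\ \text{ where }\ \pm t\ge\ell, \label{Wall1}\\
  H_g+U+\Phi^2-b\ \ge\ -\frac{\pi^2}{4\ell^2}-\delta
  \qquad\text{on }Y. \label{Wall2}
\end{gather}
\end{lemma}

\begin{proof}
Take an open set between $Y$ and $X$, and on each of its components take the
Dirichlet ground state of $H_g+U$. This gives a smooth $v>0$
near~$\overline Y$ with $(H_g+U)v\ge0$. Put $d\mu:=v^2d\mathrm{vol}_g$ and
$\Delta_\mu:=v^{-2}\operatorname{div}_g v^2\nabla$. By~\eqref{GST} it is
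enough to prove~\eqref{Wall2} with $H_g+U$ replaced by $-\Delta_\mu$ acting
in~$L^2(d\mu)$. The wall will be built from a stable solution of
\begin{equation}\label{AC}
  \mathcal N(s)+2h=0,\qquad
  \mathcal N(s):=\Delta_\mu s+Ks\,(1-|\nabla s|^2),
\end{equation}
with a suitable function~$h$.

\emph{Barriers.} By Sard's theorem there is $\ell_0\in(0,\ell)$ such that
$\pm\ell_0$ are regular values of~$t$ and $\omega:=\pi/(2\ell_0)$ satisfies
$\omega^2\le\pi^2/(4\ell^2)+\delta$. Put
$$
  \sigma_-:=\frac1{\ell-\ell_0}-\frac1{t-\ell_0}\quad(t>\ell_0),\qquad
  \sigma_+:=\frac1{-t-\ell_0}-\frac1{\ell-\ell_0}\quad(t<-\ell_0),
$$
and $\sigma_\pm:=\pm\infty$ elsewhere. As $t\downarrow\ell_0$
in~$\overline Y$, the term $-K\sigma_-|\nabla\sigma_-|^2$ is bounded below by
a positive multiple of $(t-\ell_0)^{-5}$. The other terms of
$\mathcal N(\sigma_-)$ are $O((t-\ell_0)^{-3})$. The same reasoning applies
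to~$\sigma_+$. Hence there is $h_0>0$ such that $\mathcal N(\sigma_-)>-2h_0$
and $\mathcal N(\sigma_+)<2h_0$ wherever these functions are finite
in~$\overline Y$.

Let $\vartheta$ solve $\vartheta'=c(\vartheta)(\vartheta^2+\omega^2)$ with
$\vartheta(0)=0$, where $c\in\Comp(\R)$ is even, $0\le c\le1$, and $c=1$ on
$[-h_0,h_0]$. This function is odd and non-decreasing, and it equals
$\omega\tan(\omega\,\cdot)$ until it reaches the value~$h_0$. Thus
$h:=\vartheta(t)$ satisfies $\pm h\ge h_0$ where $\pm t\ge\ell_0$. It follows
that $\sigma_-$ is a strict subsolution and $\sigma_+$ a strict supersolution
of~\eqref{AC}.

Next choose a linear function $\xi$ on $\R^n$ with $|\nabla\xi|^2\ge2$
on~$\overline Y$. For large~$C$, the function $\xi-C$ is a strict subsolution
and $\xi+C$ is a strict supersolution. Moreover,
$$
  s_-:=\max\{\xi-C,\sigma_-\}\ <\ s_+:=\min\{\xi+C,\sigma_+\} ,
$$
and $s_\pm$ are bounded Lipschitz functions.

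\emph{A stable solution.} Consider the functional
$$
  \mathcal E(s):=\int_Y\Big(\tfrac12\,e^{-Ks^2}(1+|\nabla s|^2)
  -2h\int_0^s e^{-K\tau^2}d\tau\Big)\,d\mu .
$$
Its derivative in a direction $\phi\in\Comp(Y)$ is
$-\int e^{-Ks^2}(\mathcal N(s)+2h)\,\phi\,d\mu$. The increasing substitution
$w=\int_0^se^{-K\tau^2/2}d\tau$ brings it to the Allen--Cahn form
$\int(\frac12|\nabla w|^2+F(z,w))\,d\mu$, where $F$ is smooth on the compact
range of values allowed by the barriers. So $\mathcal E$ has a minimizer
among the functions $s\in W^{1,2}(Y)$ with $s_-\le s\le s_+$.

By Kato's inequality, $s_-$ and $s_+$ give a weak subsolution and a weak
supersolution of the semilinear equation for~$w$. A minimizer between such
barriers is a weak solution; this is the variational form of Perron's
method~\cite[proof of Thm.~I.2.4]{St}. Therefore $s$ is smooth in~$Y$ and
solves~\eqref{AC}. It cannot touch~$s_-$. Indeed, at a point of contact it
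would touch a smooth strict subsolution~$\sigma$ from above, which would give
$\mathcal N(s)\ge\mathcal N(\sigma)>-2h$ there. Likewise it cannot
touch~$s_+$. Consequently $\pm s>0$ where $\pm t\ge\ell$, and the second
variation is non-negative:
\begin{equation}\label{Stab}
  \int e^{-Ks^2}|\nabla\phi|^2d\mu\ \ge\
  K\int e^{-Ks^2}(1-|\nabla s|^2)\,\phi^2\,d\mu,\qquad\phi\in\Comp(Y).
\end{equation}

\emph{The inequality.} Let $I$ be the left side of~\eqref{Stab} and put
$\psi:=e^{-Ks^2/2}\phi$. Integration by parts and~\eqref{AC} give
\begin{align*}
  I&=\int\Big(|\nabla\psi|^2
     +\big(K^2s^2|\nabla s|^2-K|\nabla s|^2-Ks\,\Delta_\mu s\big)\psi^2\Big)d\mu\\
   &=\int\Big(|\nabla\psi|^2+\big(K^2s^2+2Ksh-K|\nabla s|^2\big)\psi^2\Big)d\mu .
\end{align*}
The mean of~\eqref{Stab} and of the trivial bound $I\ge0$ is
$I\ge\frac K2\int(1-|\nabla s|^2)\psi^2d\mu$. That is,
$$
  \int\Big(|\nabla\psi|^2
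  +\big(K^2s^2+2Ksh-\tfrac K2(1+|\nabla s|^2)\big)\psi^2\Big)d\mu\ \ge\ 0 .
$$
We define
$$
  \Phi:=Ks+h,\qquad b:=\tfrac K2(1+|\nabla s|^2)+\vartheta'(t).
$$
Then \eqref{Wall2} follows from $\vartheta^2-\vartheta'\ge-\omega^2$. The
bound on~$b$ in~\eqref{Wall1} follows from
$\frac12(1+|\nabla s|^2)\ge\max\{|\nabla s|,\frac12\}$. The sign of~$\Phi$ is
as claimed, because $s$ and $h$ both have that sign.
\end{proof}

\begin{rem}
For large $K$ the functional $\mathcal E$ is, up to normalization, a
phase-field approximation of a weighted area with a volume term,
cf.~\cite{Mo}. The lemma is thus a diffuse form of the $\mu$-bubble step
in~\cite{Gr2}. We never pass to the limit, so no regularity theory is
involved.
\end{rem}

The second lemma shows that $m$ steep walls remove $m$ directions from a
trace norm, whether or not they are transversal to each other. We write
$\|\cdot\|_1$ for the sum of the singular values.

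\begin{lemma}\label{Lem.Trace}
Let $G:\R^n\to\R^n$ be linear with singular values
$\sigma_1\ge\dots\ge\sigma_n$. Let $\xi_1,\dots,\xi_m$ be linear forms
on~$\R^n$, and let $b_j\ge\max\{|\xi_j|,K/2\}$. Then the map
$(G,\xi):\R^n\to\R^{n+m}$ satisfies
$$
  \|(G,\xi)\|_1\le\sigma_1+\dots+\sigma_k+\frac mK\,\sigma_{k+1}^2
  +\sum_{j=1}^m b_j .
$$
\end{lemma}

\begin{proof}
By the polar decomposition there is an isometry
$O=(O_0,o_1,\dots,o_m):\R^n\to\R^{n+m}$ with
$\|(G,\xi)\|_1=\tr(O_0^TG)+\sum_j o_j\cdot\xi_j$. Let
$\tau_1\ge\dots\ge\tau_n$ be the singular values of~$O_0$. Since
$O_0^TO_0+\sum_jo_j\otimes o_j=1$, we have $|o_j|\le1$ and
$\tau_1=\dots=\tau_k=1$. Taking the trace gives
$$
  \sum_{i>k}\tau_i^2=\sum_j(1-|o_j|^2)\le2\sum_j(1-|o_j|).
$$
Hence $\sum_jo_j\cdot\xi_j\le\sum_jb_j-\frac K4\sum_{i>k}\tau_i^2$. By von
Neumann's trace inequality,
$\tr(O_0^TG)\le\sigma_1+\dots+\sigma_k+\sigma_{k+1}\sum_{i>k}\tau_i$. It
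remains to use $\sigma\tau-K\tau^2/4\le\sigma^2/K$.
\end{proof}

\section{The Spectral Threshold}\label{Sec.Threshold}
We prove the following finite version of~\eqref{Main}.

\begin{thm}\label{Thm.Box}
Let $P$ be a compact oriented topological $m$-manifold with boundary and let
$f:P\to\R^n$ be continuous. Let $X\subset\R^n$ be an open set containing the
Euclidean balls $B_a(f(q))$, $q\in P$. Let $t:X\to\R^m$ be smooth with
$|\nabla t_j|_e\le1$, and let $\ell_1,\dots,\ell_m>0$. Suppose that $t\circ f$
maps $\partial P$ into the complement of the box
$\prod_j(-\ell_j-a,\ell_j+a)$ and has non-zero degree over this box. Then for
every smooth metric $g\ge e$ on~$X$,
$$
  \lambda(X,g)\le\kappa^2+\sum_{j=1}^m\frac{\pi^2}{4\ell_j^2}\,.
$$
\end{thm}

\begin{proof}
We may assume that $m$ is even. Otherwise we pass to $X\times\R$ and
$P\times[-\ell_{m+1}-a,\ell_{m+1}+a]$, which changes neither $k$
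nor~$\lambda$, and let $\ell_{m+1}\to\infty$.

Suppose that the claim is false. Then there are $\delta\in(0,1)$ and
$0<a_1<a_2<a_3<a$ such that, with $\lambda_*:=j_k^2/a_1^2$ and
$E:=(1+\delta)(\lambda_*+\delta)$,
$$
  \lambda(X,g)\ge E+\delta+\sum_j\Big(\frac{\pi^2}{4\ell_j^2}+\delta\Big).
$$
We shall construct a family of invertible operators with non-zero index. The
construction involves three large constants $K$, $\Lambda$ and~$T$, chosen in
this order.

\emph{Step 1: the radial potential.} Let $\chi_*(r)$ be the radial ground
state of the $k$-dimensional ball of radius~$a_1$, and put
$\eta:=-\chi_*'/\chi_*$. Then
\begin{equation}\label{Riccati}
  \eta'+(k-1)\,\eta/r=\lambda_*+\eta^2 .
\end{equation}
The product formula for Bessel functions~\cite[9.5.10]{AS} gives
$p(r):=\eta(r)/r=\sum_i2/(r_i^2-r^2)$, where $a_1=r_1<r_2<\dots$ are the
zeros of~$\chi_*$. So $p$ increases to infinity on $[0,a_1)$, we have
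$\eta'\ge p$, and $p^2\le C_0(1+\eta^2)$ for some constant~$C_0$. Fix
$$
  K\ge\max\{m(1+\delta)C_0/\delta,\ 8m/a_1^2\}.
$$
Put $p:=\infty$ on $[a_1,\infty)$ and define the Lipschitz map
$$
  \Psi_0(z):=\min\{(1+\delta)\,p(|z|),\Lambda\}\,z,\qquad z\in\R^n .
$$
Let $\sigma_1\ge\dots\ge\sigma_n$ be the Euclidean singular values of
$d\Psi_0$. We claim that, for large~$\Lambda$,
\begin{equation}\label{Radial}
  W:=|\Psi_0|^2-(\sigma_1+\dots+\sigma_k)-\frac mK\,\sigma_{k+1}^2\ \ge\ -E
  \qquad\text{a.e.}
\end{equation}
Where $(1+\delta)p<\Lambda$, we have $\sigma_1=(1+\delta)\eta'$ and
$\sigma_i=(1+\delta)p$ for $i\ge2$. By~\eqref{Riccati} and the choice of~$K$,
$$
  W=(1+\delta)\Big(\delta\eta^2-\lambda_*-\frac{m(1+\delta)}K\,p^2\Big)\ge-E .
$$
In the remaining region $\sigma_i=\Lambda$, and $|z|\ge a_1/2$ if $\Lambda$ is
large. There $W\ge\Lambda^2a_1^2/8-k\Lambda\ge0$.

\emph{Step 2: the walls.} Let $Y\Subset X$ be an open set containing all the
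closed balls $\overline B_{a_3}(f(q))$. Since $g\ge e$, we have
$|\nabla t_j|_g\le1$. Apply Lemma~\ref{Lem.Wall} successively to
$t_1,\dots,t_m$, on nested open sets decreasing to~$Y$. This gives functions
$\Phi_j$ and $b_j$ which satisfy~\eqref{Wall1} with $t_j$ and~$\ell_j$, and
\begin{equation}\label{Walls}
  H_g+\sum_j(\Phi_j^2-b_j)\ \ge\ E+\delta\qquad\text{on }Y .
\end{equation}

\emph{Step 3: the family.} Take $\zeta\in\Comp(B_{a_3}(0))$ with
$0\le\zeta\le1$ and $\zeta=1$ on~$B_{a_2}(0)$. For $q\in P$ and $z\in\R^n$ put
\begin{align*}
  g_q(z)&:=e+\zeta(z)\big(g(f(q)+z)-e\big),\\
  \Phi_{q,j}(z)&:=\zeta(z)\,\Phi_j(f(q)+z),\\
  \theta_j(q)&:=\operatorname{sgn}\big(t_j(f(q))\big)\,
   \big(|t_j(f(q))|-\ell_j-a_2\big)_+ .
\end{align*}
On $\partial P$ we have $|\theta|\ge a-a_2$. The linear homotopy from $\theta$
to $t\circ f$ has no zeros there, so $\deg\theta\ne0$. If $\pm\theta_j(q)>0$,
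then $\pm t_j>\ell_j$ on $B_{a_2}(f(q))$, so $\pm\Phi_j>0$ on that ball. Thus
for every $T>0$,
\begin{equation}\label{Sign}
  (\Phi_{q,j}+T\theta_j(q))^2\ge\Phi_{q,j}^2\qquad\text{for }|z|<a_2 .
\end{equation}

Let $\alpha_1,\dots,\alpha_n$, $\beta_1,\dots,\beta_n$,
$\gamma_1,\dots,\gamma_m$ be anticommuting Hermitian involutions acting
irreducibly on the graded space $S=S^+\oplus S^-$. Let
$D_q=-i\sum_l\alpha_l\nabla_{e_l}$ be the Dirac operator of~$g_q$, written in
the orthonormal frame $e_l=g_q^{-1/2}\partial_l$. The spin connection is a
combination of the products $\alpha_l\alpha_{l'}$. Hence the matrices $\beta_l$
and $\gamma_j$ are parallel and anticommute with~$D_q$. Define
$$
  A_q:=D_q+\beta\cdot\Psi_0+\gamma\cdot\big(\Phi_q+T\theta(q)\big).
$$
Outside a compact set, $A_q$ differs by a constant matrix from the operator
$B:=-i\alpha\cdot\partial+\Lambda\,\beta\cdot z$, whose square is
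\begin{equation}\label{Osc}
  B^2=-\Delta+\Lambda^2|z|^2-\Lambda\sum_l i\alpha_l\beta_l .
\end{equation}
By~\eqref{Osc} and elliptic regularity, $A_q$ is self-adjoint on
$\mathcal H:=\{\psi\in W^{1,2}(\R^n;S):|z|\psi\in L^2\}$ and has compact
resolvent. It is odd with respect to the grading. Its parts
$A_q^+:\mathcal H^+\to L^2(\R^n;S^-)$ therefore form a family of Fredholm
operators. The family is norm-continuous because $f$ is continuous.

\emph{Step 4: every $A_q$ is invertible.} Put
$\Psi_q:=(\Psi_0,\Phi_q+T\theta(q)):\R^n\to\R^{n+m}$. The
Schr\"odinger--Lichnerowicz formula~\cite[Thm.~II.8.8]{LM} gives
$$
  A_q^2=\nabla^*\nabla+\tfrac14\Scal_{g_q}+|\Psi_q|^2
  -i\sum_l\alpha_l\,(\beta,\gamma)\cdot d\Psi_q(e_l).
$$
The last sum can be evaluated in any orthonormal frame. In a frame of
singular vectors of $d\Psi_q$ one sees that its norm is at most
$\|d\Psi_q\|_1$, taken with respect to~$g_q$. By Kato's inequality,
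\begin{equation}\label{Kato}
  \|A_q\psi\|^2\ge\int\big(|\nabla|\psi||^2+V_q|\psi|^2\big)\,d\mathrm{vol}_{g_q},
\end{equation}
where $V_q:=\tfrac14\Scal_{g_q}+|\Psi_q|^2-\|d\Psi_q\|_1$.

Since $g_q\ge e$, the singular values of $d\Psi_0$ with respect to~$g_q$ do not
exceed the Euclidean ones. Lemma~\ref{Lem.Trace}, \eqref{Radial}
and~\eqref{Sign} now give
\begin{equation}\label{Inner}
  V_q(z)\ge\Big(\tfrac14\Scal_g+\sum_j(\Phi_j^2-b_j)\Big)(f(q)+z)-E
  \qquad\text{for }|z|<a_2 .
\end{equation}
For $|z|\ge a_1$ we also have $V_q\ge\Lambda^2a_1^2-n\Lambda-C$. The
constant~$C$ is independent of $q$, $\Lambda$ and~$T$, and the right side
of~\eqref{Inner} is bounded independently of them.

Take smooth functions with $\rho_1^2+\rho_2^2=1$, where $\rho_1=1$ on
$B_{a_1}(0)$ and $\rho_1$ is supported in~$B_{a_2}(0)$. The localization error
$J:=|\nabla\rho_1|^2+|\nabla\rho_2|^2$ is uniformly bounded and vanishes for
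$|z|<a_1$. Fix $\Lambda$ so large that $V_q-J$ still satisfies~\eqref{Inner}
and that $V_q-J\ge1$ for $|z|\ge a_1$. The right side of~\eqref{Kato} equals
$$
  \sum_{i=1,2}\int\big(|\nabla(\rho_i|\psi|)|^2
  +(V_q-J)\rho_i^2|\psi|^2\big)\,d\mathrm{vol}_{g_q}.
$$
By~\eqref{Walls} this is at least $\delta\|\rho_1\psi\|^2+\|\rho_2\psi\|^2$.
So each $A_q$ is invertible, and the index of the family $A^+$ is zero.

\emph{Step 5: the index is not zero.} For $\tau\in[0,1]$, replace $\zeta$ by
$\tau\zeta$ and $\Psi_0$ by $\tau\Psi_0+(1-\tau)\Lambda z$ in the definition
of~$A_q$. This is a homotopy of Fredholm families. The constant matrix
$\gamma\cdot\theta(q)$ anticommutes with the Dirac operator and with the
$\beta$-term. Hence for $q\in\partial P$, along the whole homotopy,
$$
  \|A_q\psi\|\ge\Big(T(a-a_2)-\sup_{q,z}|\Phi_q(z)|\Big)\|\psi\| .
$$
Fix $T$ so large that the bracket is positive. By~(I), the index is that of
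the family $B+T\gamma\cdot\theta(q)$.

The kernel of $B$ and its orthogonal complement are invariant under this
family. On the complement the family is invertible, because its square is
$B^2+T^2|\theta|^2$. By~\eqref{Osc}, $\ker B=e^{-\Lambda|z|^2/2}S_0$, where
$S_0$ is the joint $+1$ eigenspace of the commuting involutions
$i\alpha_l\beta_l$. This space has dimension $2^{m/2}$ and is an irreducible
graded module for the~$\gamma_j$. By~(II) the index is non-zero, since
$\deg\theta\neq0$. This contradicts Step~4.
\end{proof}

Now assume \ASpan, and rescale $t$ so that $|\nabla t_j|\le1$. Given~$\ell$,
take a compact domain $P\subset M$ with smooth boundary whose interior
contains $(t\circ f)^{-1}([-\ell-a,\ell+a]^m)$. Apply Theorem~\ref{Thm.Box}
and let $\ell\to\infty$. We obtain
\begin{equation}\label{AllMetrics}
  \lambda(\Omega,g)\le\kappa^2\qquad\text{for every smooth metric }g\ge e
  \text{ on }\Omega .
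\end{equation}
The case $g=e$ is~\eqref{Main}.

Because the codimension is arbitrary, the result carries over to the harmonic
confinement used in the theory of constrained systems~\cite{FH}.

\begin{corol}
Assume \ASpan\ with a map $t$ which is smooth and has bounded differential on
all of~$\R^n$. Then for every $\omega>0$,
$$
  \inf\sigma\big(-\Delta+\omega^2\dist(\cdot,\Sigma)^2\big)\le k\omega ,
$$
with equality for an $m$-plane.
\end{corol}

\begin{proof}
Write $d:=\dist(\cdot,\Sigma)$ and let $E_\omega$ be the left side. Regard
$\Sigma$ as a subset of $\R^n\times\R^N$ and choose $a^2:=j_N/\omega$. The
$a$-neighbourhood of $\Sigma$ is $\{(z,z'):d(z)^2+|z'|^2<a^2\}$. On its fibre
over~$z$,
$$
  -\Delta_{z'}\ge\frac{j_N^2}{a^2-d^2}\ge\frac{j_N^2}{a^2}+\omega^2d^2 .
$$
Therefore \eqref{Main} gives $E_\omega\le\omega\,(j_{N+k}^2-j_N^2)/j_N$. The
expansion of the first Bessel zero at large order~\cite[9.5.14]{AS} shows that
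$j_{N+k}-j_N\to k/2$. So the bound tends to $k\omega$ as $N\to\infty$.
\end{proof}

\section{Bound States}\label{Sec.Bound}
We now prove parts (a)--(c) of Theorem~\ref{Thm.Main}. If nothing has energy
below the threshold, then the Euclidean metric is extremal
in~\eqref{AllMetrics}. We show that this forces the threshold solution to be
log-concave, and then that $\Sigma$ is a plane. The first variation used below
is that of Perelman's functional~\cite{Pe}. The passage from a local
deformation to a periodic one is borrowed from Lohkamp's approach to the
positive mass theorem~\cite{Lo}.

Functions are real and are extended by zero outside~$\Omega$. We say that
$\psi$ obeys the Dirichlet condition if $\zeta\psi\in W_0^{1,2}(\Omega)$ for
all $\zeta\in\Comp(\R^n)$. The excess energy is
$$
  Q[\psi]:=\int_{\Oint}(|\nabla\psi|^2-\kappa^2\psi^2)+\Qext[\psi],
  \qquad\psi\in\mathcal D,
$$
with the following conventions.

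Under \APer\ we put $\Oint:=\Omega/\Gamma$, $\Qext:=0$ and
$\mathcal D:=W_0^{1,2}(\Omega/\Gamma)$.

Under \ALoc\ we choose $R_1$ so large that $\Omega$ coincides with the flat
tube for $|x|>R_1-1$. We put $\Oint:=\Omega\cap\{|x|<R_1\}$ and
$$
  \Qext[\psi]:=\int_{|x|>R_1}dx\int_{|y|<a}(|\nabla\psi|^2-\kappa^2\psi^2)\,dy .
$$
The inner integral is at least $\int|\nabla_x\psi|^2dy$. The space
$\mathcal D$ consists of the functions which obey the Dirichlet condition and
have $\Qext<\infty$. Neither $\mathcal D$ nor $Q$ depends on~$R_1$.

In both cases, bounds on $\|\psi\|_{W^{1,2}(\Oint)}$ and $\Qext[\psi]$ control
the $W^{1,2}$-norm of~$\psi$ on every bounded set. Under weak local
convergence in~$W^{1,2}$, the norm in $L^2(\Oint)$ is continuous and $\Qext$ is
lower semicontinuous.

\begin{lemma}\label{Lem.Concave}
Assume \APer\ or \ALoc, and suppose that $Q\ge0$ on~$\mathcal D$. Then there
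is a positive solution $u\in\mathcal D$ of $-\Delta u=\kappa^2u$ in~$\Omega$
such that $\Hess\log u\le0$.
\end{lemma}

\begin{proof}
Let $Z\ge0$ be a smooth field of symmetric matrices supported in a small ball
in~$\Omega$. Under \APer\ we extend it periodically. Under \ALoc\ we enlarge
$R_1$ so that its support lies in~$\Oint$. Put $g:=e+\varepsilon Z$ with
$0<\varepsilon\le1$. Let $Q_\varepsilon$ be obtained from~$Q$ by replacing the
integral over $\Oint$ with the form of $H_g-\kappa^2$. We first find
$u_\varepsilon\in\mathcal D$ such that
\begin{equation}\label{ueps}
  \|u_\varepsilon\|_{L^2(\Oint)}=1,\qquad Q_\varepsilon[u_\varepsilon]\le0 .
\end{equation}

Under \APer, take the ground state of $H_g$ on $\Omega/\Gamma$. It lifts to a
positive solution in~$\Omega$. By \eqref{GST} and~\eqref{AllMetrics} its
eigenvalue is at most~$\kappa^2$, which gives~\eqref{ueps}.

Under \ALoc, take $L>R_1$. Remove from $\R^m$ a ball around each point of
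$(2L\mathbb Z)^m$, and glue in translates of the compact part of $(M,f)$. The
result satisfies~\APer, and its $a$-neighbourhood coincides with~$\Omega$ over
the cube $(-L,L)^m$. Repeat $g$ periodically as well, and normalize the
periodic ground state in~$L^2(\Oint)$. Its excess energy over the cube is
non-positive, while the exterior part of this energy is non-negative. So both
the norm in $W^{1,2}(\Oint)$ and the exterior part are bounded uniformly
in~$L$. A weak local limit as $L\to\infty$ satisfies~\eqref{ueps}.

By~\eqref{ueps}, the functions $u_\varepsilon$ are bounded in $W^{1,2}(\Oint)$
and $Q[u_\varepsilon]\le C\varepsilon$. Along a sequence $\varepsilon\to0$
they converge weakly to some $u\in\mathcal D$ with $\|u\|_{L^2(\Oint)}=1$ and
$Q[u]=0$. The two terms $\int_{\Oint}|\nabla u_\varepsilon|^2$ and
$\Qext[u_\varepsilon]$ are lower semicontinuous, and their sum converges to the
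corresponding sum for~$u$. Hence $u_\varepsilon\to u$ strongly in
$W^{1,2}(\Oint)$.

The null vectors of the form $Q\ge0$ constitute a linear space, and they solve
$-\Delta u=\kappa^2u$ in~$\Omega$. If $u$ is a null vector, so is~$|u|$. Since
$\Omega$ is connected, the strong maximum principle shows that a non-zero null
vector has no zeros in~$\Omega$. The space is therefore one-dimensional. Up to
a constant factor, $u$ is positive and independent of~$Z$.

Write $Q_\varepsilon=Q+\varepsilon Q'+O(\varepsilon^2)$, where $Q'$ and the
remainder are bounded forms on $W^{1,2}(\Oint)$. From \eqref{ueps} and $Q\ge0$
we get $Q'[u_\varepsilon]\le C\varepsilon$, and so $Q'[u]\le0$. The derivative
of the scalar curvature at $\varepsilon=0$ is
$\partial_i\partial_jZ_{ij}-\Delta\tr Z$, with summation over repeated indices.
Thus
\begin{multline*}
  Q'[u]=\int\Big(-Z(\nabla u,\nabla u)
  +\tfrac12\tr Z\,(|\nabla u|^2-\kappa^2u^2)\\
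  +\tfrac14(\partial_i\partial_jZ_{ij}-\Delta\tr Z)\,u^2\Big).
\end{multline*}
The terms with $\tr Z$ cancel, because
$\Delta u^2=2(|\nabla u|^2-\kappa^2u^2)$. Integrating the rest by parts gives
$$
  Q'[u]=\tfrac12\int u^2\,Z_{ij}\,\partial_i\partial_j\log u .
$$
As $Z\ge0$ was arbitrary, $\Hess\log u\le0$.
\end{proof}

The boundary of $\Omega$ may contain irregular points, so $u$ need not tend to
zero there. The next lemma deals with this.

\begin{lemma}\label{Lem.Convex}
Let $u$ be a positive solution of $-\Delta u=\kappa^2u$ in~$\Omega$ which obeys
the Dirichlet condition and satisfies $\Hess\log u\le0$. Then $u$ extends to a
positive solution on a convex open set $\Omega^*\supset\Omega$.
\end{lemma}

\begin{proof}
The extension of $u$ by zero is a weak subsolution in~$\R^n$, so it is locally
bounded. Let $\Omega^*$ be the set of points having a neighbourhood on which
the essential infimum of~$u$ is positive. It is open and contains $\Omega$ as a
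subset of full measure, so it is connected. Any $\zeta\in\Comp(\Omega^*)$
equals $\zeta\min\{u/c,1\}$ a.e.\ for small $c>0$, and therefore belongs to
$W_0^{1,2}(\Omega)$. It follows that $u$ is represented by a smooth positive
solution in~$\Omega^*$. The function $w:=-\log u$ satisfies there
$$
  0\le\Hess w\le(\Delta w)\,e,\qquad \Delta w=\kappa^2+|\nabla w|^2 .
$$
Hence $\varrho:=(\kappa^2+|\nabla w|^2)^{-1/2}$ satisfies
$|\nabla\varrho|\le1$.

Fix $z\in\Omega^*$ and follow a ray from~$z$. At distance $r<\varrho(z)$, as
long as the ray has not left~$\Omega^*$, we have
$|\nabla w|\le1/(\varrho(z)-r)$. Therefore
\begin{equation}\label{Cone}
  u\ge u(z)\,\big(1-r/\varrho(z)\big).
\end{equation}
By the Dirichlet condition, on almost every ray $u$ agrees a.e.\ with a
continuous function which vanishes outside~$\Omega$. Such a ray cannot leave
$\Omega^*$ at a distance less than~$\varrho(z)$. So \eqref{Cone} holds a.e.\ in
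the ball $B_{\varrho(z)}(z)$, and this ball lies in~$\Omega^*$. We have shown
that $\varrho\le\dist(\cdot,\partial\Omega^*)$.

Let $\varrho_0:=1/(4\kappa)$, and suppose that $\varrho(z)\le\varrho_0$. Follow
the unit vector field $-\nabla w/|\nabla w|$ from $z$ for a
length~$\varrho_0$. Along this curve $\varrho$ does not decrease, so the curve
stays away from~$\partial\Omega^*$. After a length $r$ we have
$\varrho\le\varrho(z)+r\le1/(2\kappa)$, which implies
$|\nabla w|\ge1/(2(\varrho(z)+r))$. Thus $u$ grows along the curve by a factor
of at least $(\varrho_0/\varrho(z))^{1/2}$. Since $u$ is locally bounded,
$u(z)\to0$ as $z$ tends to a point of~$\partial\Omega^*$.

Finally, fix $z\in\Omega^*$ and consider the points $z'$ for which the segment
$[z,z']$ lies in~$\Omega^*$. They form an open set. This set is also closed
in~$\Omega^*$, because $u\ge\min\{u(z),u(z')\}$ on each such segment while $u$
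tends to zero at~$\partial\Omega^*$. Hence it is all of~$\Omega^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.Main}\,\emph{(a)--(c)}]
Suppose that $Q\ge0$ on~$\mathcal D$, and let $\Omega^*$ be given by the two
lemmas. The convex hull of $\Sigma$ contains a translate of
$\R^m\times\{0\}$. Hence $\Omega^*=\R^m\times\Omega'$ with a convex open set
$\Omega'\subset\R^k$. The existence of the positive solution implies
$\lambda(\Omega',e)\ge\kappa^2$. On the other hand, $\Omega'$ contains the ball
of radius~$a$ about the $y$-component of every point of~$\Sigma$. The convex
hull of two different such balls has lowest eigenvalue strictly less
than~$\kappa^2$. So $y$ is constant on~$\Sigma$. Since the degree is non-zero,
$\Sigma$ projects onto~$\R^m$, and it is an $m$-plane.

If $\Sigma$ is not a plane, there is thus $\psi\in\mathcal D$ with $Q[\psi]<0$.
Under \APer, multiplying $\psi$ by slowly varying cut-offs in~$x$ gives~(a).

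Assume \ALoc. In the exterior part write $\psi=\varphi(x)\chi(y)+\psi^\perp$,
where $\psi^\perp(x,\cdot)$ is orthogonal to~$\chi$. Then $\Qext[\psi]$ is
equivalent to $\|\nabla\varphi\|^2+\|\psi^\perp\|^2_{W^{1,2}}$. Let
$\zeta_L(x):=\zeta(x/L)$, where $\zeta$ is smooth, equals $1$ for $|x|\le1$ and
vanishes for $|x|\ge2$. Let $c_L$ be the mean of $\varphi$ over
$\{L<|x|<2L\}$; for $m=1$ we take it separately on each half-line. Replace
$\psi^\perp$ by $\zeta_L\psi^\perp$ and $\varphi$ by
$c_L+\zeta_L(\varphi-c_L)$. By the Poincar\'e inequality on the annulus, the
change of~$Q$ tends to zero as $L\to\infty$. We may therefore assume that
$\psi=c\chi$ for large~$|x|$, with $c$ locally constant.

If $m\le2$, the constant can be cut off at an arbitrarily small cost, using a
linear profile for $m=1$ and a logarithmic one for $m=2$. Hence
$\inf\sigma(\DL)<\kappa^2$. Neumann bracketing at $|x|=R_1$ gives
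$\inf\sigma_{\mathrm{ess}}(\DL)\ge\kappa^2$. Here the interior part has
discrete spectrum, because extension by zero embeds its form domain in the
Sobolev space of a bounded cylinder. Weyl sequences in the flat part give the
opposite inequality. This proves~(b).

If $m\ge3$, we can make $c\ne0$ by adding a small multiple of a function equal
to $\chi$ for large~$|x|$. Division by~$c$ gives the first claim of~(c). For
the second claim, apply~(a) to the periodic repetition of the deformation. It
provides a compactly supported function of energy below~$\kappa^2$, whose
support meets only finitely many cells. This function is admissible for any
finite array containing those cells, and the essential spectrum of such an
array starts at~$\kappa^2$.
\end{proof}

\section{Tubes above the Threshold}\label{Sec.Counter}
Assumption \ASpan\ cannot be replaced by completeness and non-compactness, even
for properly embedded analytic submanifolds. The obstruction appears both for
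wide tubes and in high dimensions.

\begin{Ex}[A Wide Layer]
Let $\Sigma\subset\R^3$ be a circular cylinder of radius $R<a/2$. Then $\Omega$
is a solid cylinder of radius $a+R$. Since $j_2>2.4>3\pi/4$,
$$
  \inf\sigma(\DL)=\frac{j_2^2}{(a+R)^2}>\frac{\pi^2}{4a^2}=\kappa^2 .
$$
So the theorem of~\cite{HLW} does not extend to all widths unless a further
condition is imposed.
\end{Ex}

\begin{Ex}[A Thin Tube]
Let $m\ge4$ and $R>a$. Consider
$\Sigma=S^3_R\times\R^{m-3}\times\{0\}$ in
$\R^4\times\R^{m-3}\times\R^{k-1}$. The tube is embedded and contains no focal
points. Let $r$ be the radial variable in~$\R^4$. After separation of
variables, the bottom of the spectrum is the lowest Dirichlet eigenvalue of
$-\Delta+3/(4r^2)$ on a $k$-dimensional ball of radius~$a$ centred at $r=R$.
Therefore
$$
  \inf\sigma(\DL)\ge\kappa^2+\frac3{4(R+a)^2}\,.
$$
In high dimensions curvature can thus be repulsive at every point of the
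manifold. By Theorem~\ref{Thm.Main}, it can never raise the threshold of a set
which satisfies~\ASpan.
\end{Ex}

\end{document}
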